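# Möbius invariant Besov spaces and the Bergman projection for M-harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš and Youssfi constructed the M-harmonic Dirichlet space on the ball of $\mathbb C^n$, described it by tangential derivatives, and proved its Möbius invariance. We extend this from $p=2$ to all $1\le p\le\infty$. The resulting spaces have Möbius invariant seminorms, are in duality under the Dirichlet pairing, and are the Bergman projections of the invariant $L^p$ spaces. We also prove a sharp pointwise bound for the M-harmonic Bergman kernels and determine when the Bergman projection is $L^p$ bounded. Finally, we evaluate the reproducing kernel of the Dirichlet space and identify its norm as a limit of Bergman norms.

## 1. Introduction

### Notation

Let $n\ge2$. Let $\mathbb B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb C^n$, let $\sigma$ be normalized surface measure, and let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$. Put $\rho(z)=1-|z|^2$ and $d\tau=\rho^{-n-1}dz$. For $s>-1$, let $\mu_s$ be the probability measure proportional to $\rho^s dz$. Throughout, $\lambda=n+1+s$.

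Let $\phi_w\in\operatorname{Aut}(\mathbb B)$ be the standard involution exchanging $0$ and $w$. The invariant gradient $\widetilde\nabla f(w)$ is the Euclidean gradient of $f\circ\phi_w$ at $0$.

Let $X_1,X_2,\dots$ list the tangential fields $L_{ij}=\bar z_i\partial_j-\bar z_j\partial_i$, $i\ne j$, and their conjugates. We write $\nabla^mf=(X^If)_{|I|=m}$ for the vector of all $m$-fold derivatives along these fields.

A function is *M-harmonic* if it is annihilated by $\Delta=\rho\sum(\delta_{ij}-z_i\bar z_j)\partial_i\bar\partial_j$. Write $f^\rho(\zeta)=f(\sqrt{1-\rho}\,\zeta)$ for $\zeta\in\mathbb S$. Let $\mathcal H^{kl}$ be the spherical harmonics of bidegree $(k,l)$, with reproducing kernel $Z_{kl}$. Every M-harmonic $f$ has an expansion $f^\rho=\sum\Phi^{kl}_\rho f_{kl}$ with $f_{kl}\in\mathcal H^{kl}$ [ABC], where
$$\Phi^{kl}_\rho=\frac{\Gamma(k+n)\Gamma(l+n)}{\Gamma(n)\Gamma(k+l+n)}(1-\rho)^{(k+l)/2}\,{}_2F_1(k,l;k+l+n;1-\rho).\tag{1}$$
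Let $Q$ be the projection that deletes the pluriharmonic terms, those with $kl=0$.

The $L^2(\mu_s)$ norm of $f$ is given by $\|f\|_{(s)}^2=\sum C_{kl}(s)\|f_{kl}\|_2^2$, where
$$C_{kl}(s)=\frac{(s+1)_n}{\Gamma(n)}\int_0^1(\Phi_\rho^{kl})^2(1-\rho)^{n-1}\rho^s\,d\rho.\tag{2}$$
The M-harmonic Bergman kernel and projection are
$$K_s=\sum_{k,l}\frac{K_{kl}}{C_{kl}(s)},\qquad P_sg=\int K_s(\cdot,w)g(w)\,d\mu_s(w),$$
where $K_{kl}(z,w)=\Phi^{kl}_{\rho(z)}\Phi^{kl}_{\rho(w)}Z_{kl}(z/|z|,w/|w|)$.

### Previous results

Engliš and Youssfi [EY1] continued $C_{kl}(s)$ and $K_s$ analytically to $s>-n-1$. In [EY2] they showed that
$$\lim_{\lambda\downarrow0}\lambda^2C_{kl}(s)=\mathcal G_{kl}:=\frac{(k)_n(l)_n}{\Gamma(n)^2},\tag{3}$$
and defined the Dirichlet space $\mathcal M_{\circ\circ}$ by the semi-inner product $\langle f,g\rangle_{\circ\circ}=\sum\mathcal G_{kl}\langle f_{kl},g_{kl}\rangle$. Their main results are that $\|f\|_{\circ\circ}\asymp\sup_\rho\|\nabla^n(Qf)^\rho\|_2$, and that $\mathcal M_{\circ\circ}$ and $\langle\cdot,\cdot\rangle_{\circ\circ}$ are Möbius invariant. They ask whether the reproducing kernel can be evaluated, and whether $\lambda^2\|f\|_{(s)}^2\to\|f\|_{\circ\circ}^2$.

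The closest other results known to me are the following.

* Blaschke and Engliš [BE1] describe the singularity of the Szegő kernel $K_{-1}$. In [BE2] they prove $C_{kl}(s)\asymp((k+1)(l+1))^{-s-1}$, conjectured in [EY2], and deduce $L^2$ characterizations by tangential derivatives. I quote [BE2] from memory and do not use it.
* Hahn and Youssfi [HY] introduced the M-harmonic Besov spaces defined by $\widetilde\nabla f\in L^p(\tau)$. These contain nonconstant functions only when $p>2n$.
* Uniformly bounded Möbius actions on $L^2$ Sobolev spaces of the boundary are studied in [ACD, N], and on fractional $L^p$ Sobolev spaces of low smoothness in [BS].
* On the *real* hyperbolic ball, the Dirichlet space is treated in [BEY]. Üreyen [U1, U2] proves kernel estimates and develops the $L^p$ theory there. Möbius invariance for all $p$ in that setting is announced, without proof, in [U2].

### New results

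For $1\le p\le\infty$ and an integer $m>2n/p$, let $\mathcal B_p$ be the space of M-harmonic $f$ with
$$\|f\|_{\mathcal B_p}:=\|\rho^{m/2}\nabla^mf\|_{L^p(\tau)}<\infty .$$

**Theorem A.** *Let $1\le p\le\infty$, and let $p'$ be the conjugate exponent.*

(a) *All integers $m>2n/p$ give equivalent seminorms. For $1\le m\le 2n/p$, only constants satisfy the condition. Moreover $\|Qf\|_{\mathcal B_2}\asymp\|f\|_{\circ\circ}$, and $\|f\|_{\mathcal B_p}\asymp\|\widetilde\nabla f\|_{L^p(\tau)}$ when $p>2n$.*

(b) *We have $\|f\circ\phi\|_{\mathcal B_p}\le C\|f\|_{\mathcal B_p}$, with $C$ independent of $\phi\in\operatorname{Aut}(\mathbb B)$. Thus $\sup_\phi\|f\circ\phi\|_{\mathcal B_p}$ is an equivalent, exactly invariant seminorm that vanishes only on constants.*

(c) *The projection $Q$ is bounded on $\mathcal B_p$. The pairing $\langle\cdot,\cdot\rangle_{\circ\circ}$ extends to a bounded Möbius invariant pairing on $\mathcal B_p\times\mathcal B_{p'}$. For $p<\infty$ it identifies the dual of $Q\mathcal B_p$ with $Q\mathcal B_{p'}$.*

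(d) *For every $s>-1$, $P_s$ maps $L^p(\tau)$ boundedly onto $\mathcal B_p$, with a bounded linear right inverse.*

So the Dirichlet space of [EY2] and the spaces of [HY] belong to one invariant scale, which extends down to $p=1$.

**Theorem B.** (a) *For all $s>-n-1$ and $m\ge0$,*
$$|\nabla_z^mK_s(z,w)|\le C\,|1-\langle z,w\rangle|^{-(n+1+s+m/2)},\qquad K_s(z,z)\asymp\rho(z)^{-(n+1+s)}.$$

(b) *For $s,\alpha>-1$ and $1\le p<\infty$, $P_s$ is bounded on $L^p(\mu_\alpha)$ if and only if $\alpha+1<p(s+1)$. It is then a projection onto the M-harmonic functions in that space.*

For the last theorem, define $\psi$ by $\psi(0)=0$ and
$$\psi'(v)=\frac n{1+v}\int_0^1x^{n-1}\log(1+xv)\,dx,$$
and put
$$e(y,u)=\int_0^1\Big[1-\Big(\frac{1-y}{1-xy}\Big)^n\Big]\frac{x^{n-1}\log(1-xu)}{1-x}\,dx .$$
Partial fractions reduce both functions to rational functions, logarithms and dilogarithms.

**Theorem C.** (a) *For every M-harmonic $f$, $\lim_{\lambda\downarrow0}\lambda^2\|Qf\|_{(s)}^2=\|f\|_{\circ\circ}^2$ in $[0,\infty]$. If $f\in\mathcal B_2$, then $Q$ may be omitted.*

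(b) *With $u=\langle z,w\rangle$, the reproducing kernel of $Q\mathcal M_{\circ\circ}$ is*
$$\begin{aligned}\mathcal K(z,w)={}&\psi\Big(\frac{|1-u|^2}{\rho(z)\rho(w)}-1\Big)-\psi\Big(\frac{|z|^2}{\rho(z)}\Big)-\psi\Big(\frac{|w|^2}{\rho(w)}\Big)-\log\rho(z)\log\rho(w)\\&-2\operatorname{Re}\big[\psi(-u)+e(|z|^2,u)+e(|w|^2,u)\big].\end{aligned}$$

Some restriction is needed to omit $Q$ in (a), because $\mathcal M_{\circ\circ}$ contains every pluriharmonic function.

I claim no novelty for the case $p=2$ of A(a)–(c), or for the order of magnitude of $C_{kl}(s)$. To my knowledge, the extension to all $p$, A(d), and Theorems B and C are new.

The main idea is to regard $\Phi^{kl}_\rho$ and $C_{kl}(s)$ as functions of the joint eigenvalues of the sub-Laplacian and the Reeb field. In these variables a maximum principle gives symbol estimates of every order.

## 2. Multipliers on the sphere

In $L^2(\sigma)$ we have $X_i^*=-\bar X_i$. The operators $A=\frac14\sum X_i^*X_i$ and $T=\frac12\sum(z_i\partial_i-\bar z_i\bar\partial_i)$ act on $\mathcal H^{kl}$ by the scalars
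$$a=kl+\tfrac{n-1}2(k+l),\qquad t=\tfrac12(k-l)\tag{4}$$
(see [EY2, §4]). Thus $1+a\asymp(k+1)(l+1)$ and $|t|\le a$. Also $a\ge\frac12$, except on constants.

Since $\dim\mathcal H^{kl}\asymp(k+l+1)((k+1)(l+1))^{n-2}$, we have
$$\sum_{a\le R}\dim\mathcal H^{kl}\lesssim R^n\qquad(R\ge1).\tag{5}$$

Each $X_i$ maps $\mathcal H^{kl}$ into $\mathcal H^{k-1,l+1}$ or $\mathcal H^{k+1,l-1}$. Hence $\|\nabla^mg\|_2\lesssim(1+a)^{m/2}\|g\|_2$ on $\mathcal H^{kl}$. The fields transform unitarily under $U(n)$, so $|\nabla^m(g\circ U)|=|\nabla^mg|\circ U$. The sum of $|\nabla^mg|^2$ over an orthonormal basis of $\mathcal H^{kl}$ is therefore constant on $\mathbb S$. Cauchy–Schwarz gives
$$|\nabla_\zeta^mZ_{kl}(\zeta,\eta)|\lesssim(1+a)^{m/2}\dim\mathcal H^{kl}.\tag{6}$$

We use two standard facts. First, by [R, 5.1.4],
$$\sigma\{\zeta:|1-\langle\zeta,w\rangle|<x\}\lesssim x^n\qquad(|w|\le1).\tag{7}$$
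Second, the kernel of $\cos(x\sqrt A)$ is supported in $|1-\langle\zeta,\eta\rangle|\le Cx^2$. This is finite propagation speed [M] for the sub-Laplacian $A$, whose control distance is comparable to $|1-\langle\zeta,\eta\rangle|^{1/2}$.

Choose $\chi,\tilde\chi\in C_c^\infty(\frac14,1)$ with $\chi\ge0$, $\tilde\chi\chi=\chi$, and $\sum_{j\ge0}\chi(2^{-j}a)=1$ for $a\ge\frac12$. **We always write $h=2^{-j}$, $j\ge0$.** Put
$$E_j=\chi(hA),\qquad\tilde E_j=\tilde\chi(hA),\qquad\Omega_h=\{(a,t):\tfrac14<ha<1,\ |t|<2a\}.$$

A smooth function $M$ on $\Omega_h$ has *size $B$* if $|\partial^\gamma M|\le C_\gamma Bh^{|\gamma|}$ for all $\gamma$. The constants must be independent of $h$ and of any radial variable. Sizes multiply under products.

Let $\Sigma^\mu$ be the class of functions on $\bigcup_h\Omega_h$ that have size $h^{-\mu}$ on each $\Omega_h$. We identify $M$ with the operator $M(A,T)$, taken to be zero on constants.

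Suppose $M\in\Sigma^\mu$ is real, and at each joint eigenvalue either $M=0$ or $M\ge ca^\mu$. Then its reciprocal, set to zero where $M=0$, is given on the eigenvalues by a symbol $M^{-1}\in\Sigma^{-\mu}$. Indeed, take $a^{-\mu}\theta(a^{-\mu}M)$, where $\theta$ is smooth, $\theta(0)=0$, and $\theta(x)=1/x$ for $x\ge c$.

**Lemma 1.** *Let $M$ have size $B$ on $\Omega_h$, and let $E$ be $E_j$ or $\tilde E_j$. For all $m,N$, the kernel of $ME$ satisfies*
$$|\nabla_\zeta^m(ME)(\zeta,\eta)|\lesssim Bh^{-n-m/2}\big(1+|1-\langle\zeta,\eta\rangle|/h\big)^{-N}.$$
*Consequently $X^IME$ and $MEX^I$ have norm $\lesssim Bh^{-|I|/2}$ on $L^p(\sigma)$, for $1\le p\le\infty$.*

*Proof.* We use the wave equation method of Cheeger, Gromov and Taylor. Insert a cutoff in $t/a$ that equals $1$ on $[-1,1]$. Then $ME=F(\sqrt{hA},hT)$, where $F$ is even in its first variable and $F/B$ lies in a bounded subset of $C_c^\infty(\mathbb R^2)$. Fourier inversion gives
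$$ME=c\iint\hat F(x,y)\cos(x\sqrt{hA})\,e^{iyhT}\,dx\,dy.$$
The operator $e^{iyhT}$ is rotation by $e^{iyh/2}$. So the kernel of the integrand is supported in $|1-\langle\zeta,\eta\rangle|\le Ch(x^2+|y|)$.

Suppose $|1-\langle\zeta,\eta\rangle|=Rh$ with $R\ge1$. We may smoothly remove from $\hat F$ a disc of radius $c\sqrt R$ about the origin without changing the kernel near $(\zeta,\eta)$. The resulting function satisfies $|F_R(x,y)|\lesssim BR^{-N}(1+|x|)^{-N'}$ for all $N,N'$. By (5) and (6), the $m$-th derivatives of its kernel are $\lesssim BR^{-N}h^{-n-m/2}$. For $R<1$, apply (5) and (6) to $F$ itself.

The operator bounds follow from (7), Schur's test, and taking adjoints. ∎

## 3. The radial factors are symbols

For $a>0$ and $t\in\mathbb R$, invert (4) by
$$k-l=2t,\qquad k+l=\sqrt{4a+4t^2+(n-1)^2}-(n-1).$$
Then $k+l>0$ and $k,l>-\frac{n-1}2$, so (1) defines a function $\Phi_\rho(a,t)$. Put $b=t^2$. The hypergeometric equation becomes
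$$D\Phi=(a+b\rho)\Phi,\qquad D=\rho(1-\rho)^2\partial_\rho^2-(1-\rho)(n-1+\rho)\partial_\rho,\tag{8}$$
with $\Phi_0=1$ and $\Phi_1=0$.

**Lemma 2.** *For every $N$, $\Phi_\rho$ has size $(1+\rho/h)^{-N}$ on $\Omega_h$. If $\rho\le h/2$, then $\Phi_\rho\ge\frac14$ on $\Omega_h$, and so $1/\Phi_\rho$ has size $1$.*

*Proof.* The $i$-th coefficient of the hypergeometric series in (1) is $O(i^{-n-1})$, locally uniformly in complex parameters. Also $\Phi$ is even in $t$. So $\Phi$ is holomorphic in $(a,b)$ near $\{a>0,\ b\ge0\}$, and jointly continuous for $\rho\in[0,1]$. By Cauchy's formula, $v_{qr}=\partial_a^q\partial_b^r\Phi$ is continuous on $[0,1]$. It vanishes at both endpoints if $q+r>0$.

Let $H=a+b\rho-D$. If $Hv\ge0$ on $(0,1)$ and $v\ge0$ at the endpoints, then $v\ge0$, since a negative interior minimum is impossible.

Take $W=(\kappa+a\rho)^{-N}$ with $\kappa=2N(N+n+1)$. Then
$$\frac{DW}W\le\frac{N(N+1)a^2\rho}{(\kappa+a\rho)^2}+\frac{nNa}{\kappa+a\rho}\le\frac a2,$$
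so $HW\ge aW/2$. Comparison gives $0\le\Phi\le\kappa^NW$.

Differentiating (8) gives $Hv_{qr}=-q\,v_{q-1,r}-r\rho\,v_{q,r-1}$. We claim that
$$|v_{qr}|\lesssim a^{-q-2r}(1+a\rho)^{-N}\quad\text{for all }N.$$
Argue by induction on $q+r$. The hypothesis with $N+1$ in place of $N$ gives $|Hv_{qr}|\lesssim a^{1-q-2r}W$. Comparison with a multiple of $a^{-q-2r}W$ proves the claim.

Now $\partial_t^r$ is a linear combination of the operators $t^{2i-r}\partial_b^i$ with $r/2\le i\le r$, and $|t|<2a$ on $\Omega_h$. Hence $|\partial_a^q\partial_t^r\Phi|\lesssim a^{-q-r}(1+a\rho)^{-N}$. This is the first assertion.

Finally, $D(1-\rho)^\mu=((n-1)\mu+\mu^2\rho)(1-\rho)^\mu$. With $\mu=2a$ this gives $H(1-\rho)^{2a}\le0$. So for $\rho\le h/2$ we get $\Phi_\rho\ge(1-\rho)^{2a}\ge(1-h/2)^{2/h}\ge\frac14$. ∎

**Lemma 3.** *For $s>-n-1$ and $k+l>0$, the numbers $C_{kl}(s)$ are the values of a symbol $C_s\in\Sigma^{-s-1}$, and $C_{kl}(s)\gtrsim a^{-s-1}$. Hence $C_s^{-1}\in\Sigma^{s+1}$. Moreover $\lambda^2C_{kl}(s)\lesssim a^n$, uniformly for $0<\lambda\le\frac12$.*

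*Proof.* On $\Omega_h$, the function $U(x)=\Phi_{hx}$ solves
$$x(1-hx)^2U''-(1-hx)(n-1+hx)U'=\big(ha+(ht)^2x\big)U.$$
The only singular point in $|x|<1$ is $0$. It is regular, with exponents $0$ and $n$. The Frobenius method gives solutions
$$U_1=x^nV_1,\qquad U_0=V_0+c\,U_1\log x,\qquad V_0(0)=V_1(0)=1.$$
Here $c,V_0,V_1$ are holomorphic for $|x|<1$ and $(ha,ht)\in\mathbb C^2$, and locally bounded uniformly in $h\in[0,1]$.

Fix $x_0\in(0,\frac12)$, independent of $h$, with $V_1(x_0)\ge\frac12$ on $\Omega_h$. Since $U(0)=1$, we have $U=U_0+\beta U_1$, where
$$\beta=\frac{\Phi_{hx_0}-U_0(x_0)}{U_1(x_0)}.$$
By Lemma 2, $\beta$ has size $1$. So for $0<x\le x_0$,
$$U(x)^2(1-hx)^{n-1}=\sum_{i=0}^{n-1}c_ix^i+R(x),$$
where each $c_i$ has size $1$ and $R(x)$ has size $x^n\log(1/x)$. Formula (2) becomes
$$C_s=\frac{(s+1)_n}{\Gamma(n)}\Big[h^{s+1}\sum_{i=0}^{n-1}\frac{c_ix_0^{s+i+1}}{s+i+1}+h^{s+1}\!\int_0^{x_0}\!R\,x^sdx+\int_{hx_0}^1\!\Phi_\rho^2(1-\rho)^{n-1}\rho^sd\rho\Big].$$
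The factor $(s+1)_n$ cancels the displayed poles, so this formula is the analytic continuation to $\lambda>0$. Each of the three contributions has size $h^{s+1}$; for the last, use Lemma 2. As $\lambda\downarrow0$ the constants are $O(\lambda^{-2})$, because $\int_0^1x^{\lambda-1}\log(1/x)\,dx=\lambda^{-2}$. Since $h^{s+1}\le h^{-n}$, only the lower bound remains to be proved.

For $s>-1$, restrict (2) to $\rho\le h/2$ and use Lemma 2.

For $s\le-1$, write $G(x)=x^{n-1}(\Phi^{kl}_{1-x})^2=\sum_{i\ge n}g_ix^i$. Then $g_i\ge0$ and $\sum g_i=1$. The continuation formula of [EY1, §6.3] reads
$$C_{kl}(s)=\frac1{\Gamma(n)}\int_0^1G^{(n)}(x)(1-x)^{n+s}dx=\frac{\Gamma(\lambda)}{\Gamma(n)}\sum_i\frac{g_i\,i!}{\Gamma(i+s+2)}\asymp\sum_ig_i\,i^{-s-1}.$$
The last sum is at least $1$, which handles bounded $a$. By Lemma 2 there is a constant $\kappa$ with $G(1-\kappa/a)\le\frac14$ whenever $a>\kappa$. For $i\le a/(2\kappa)$ we have $(1-\kappa/a)^i\ge\frac12$. Hence $\sum_{i>a/(2\kappa)}g_i\ge\frac12$, and the lower bound follows. ∎

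## 4. Dyadic description of the spaces

For M-harmonic $f$ and $\nu\in\mathbb R$, put
$$f_j=\sum_{k,l}\chi(ha)f_{kl},\qquad[f]_{\nu,p}=\big\|(2^{j\nu}\|f_j\|_p)_{j\ge0}\big\|_{\ell^p}.$$
Each $f_j$ is a finite sum. We have $E_jf^\rho=\Phi_\rho f_j$ and $f^\rho=f(0)+\sum_j\Phi_\rho\tilde E_jf_j$. Note that $E_iE_j=0$ for $|i-j|>1$. Lemmas 1 and 2 therefore give three facts.

* **(F1)** If $(2^{j\nu}\|v_j\|_p)\in\ell^p$, then $f^\rho=\sum\Phi_\rho E_jv_j$ converges locally uniformly in $\mathbb B$ to an M-harmonic $f$, and $[f]_{\nu,p}\lesssim\|(2^{j\nu}\|v_j\|_p)\|_{\ell^p}$.
* **(F2)** A symbol $M\in\Sigma^\mu$, acting on the coefficients $f_{kl}$, satisfies $[Mf]_{\nu-\mu,p}\lesssim[f]_{\nu,p}$.
* **(F3)** Let $f^{(J)}$ be the M-harmonic extension of $f(0)+\sum_{j\le J}f_j$. Then $f^{(J)}\to f$ locally uniformly, and $[f^{(J)}]_{\nu,p}\lesssim[f]_{\nu,p}$. If $p<\infty$ and $[f]_{\nu,p}<\infty$, then $[f-f^{(J)}]_{\nu,p}\to0$.

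Schur's test also gives, for $\varepsilon>0$,
$$\Big\|\sum_j\min(2^j\rho,\,2^{-j}/\rho)^\varepsilon\,c_j\Big\|_{L^p(d\rho/\rho)}\lesssim\|c\|_{\ell^p}.\tag{9}$$

**Proposition 4.** *Let $1\le p\le\infty$, and let $m\ge0$ be an integer with $m>2\nu$. If $m=0$, assume $f(0)=0$. Then*
$$\|\rho^{m/2-\nu}\nabla^mf\|_{L^p(dz/\rho)}\asymp[f]_{\nu,p}.$$

*Proof.* In polar coordinates $dz=c(1-\rho)^{n-1}d\rho\,d\sigma$. By Lemmas 1 and 2,
$$\rho^{m/2-\nu}\|\nabla^mf^\rho\|_p\lesssim\sum_j(2^j\rho)^{m/2-\nu}(1+2^j\rho)^{-N}\,2^{j\nu}\|f_j\|_p.$$
So (9) gives the upper bound.

Conversely, let $h/4\le\rho\le h/2$. The function $M=a^{-m}/\Phi_\rho$ has size $h^m$, and $f_j=ME_jA^mf^\rho$. The operator $A^m$ is a linear combination of products $X^IX^J$ with $|I|=|J|=m$. Lemma 1, applied to $ME_jX^I$, gives $\|f_j\|_p\lesssim h^{m/2}\|\nabla^mf^\rho\|_p$. Multiply by $h^{-\nu}$, take the $L^p(d\rho/\rho)$ norm over $[h/4,h/2]$, and then take the $\ell^p$ norm in $j$. ∎

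With $\nu=n/p$ we obtain
$$\|f\|_{\mathcal B_p}\asymp[f]_{n/p,p}\qquad\text{for every }m>2n/p.\tag{10}$$
In particular $\|f\|_{\mathcal B_2}^2\asymp\sum a^n\|f_{kl}\|_2^2$. Since $\mathcal G_{kl}\asymp a^n$ for $kl>0$, we get $\|Qf\|_{\mathcal B_2}\asymp\|f\|_{\circ\circ}$.

Suppose $f_{kl}\ne0$ for some $k+l>0$. Integrating by parts $m$ times gives
$$a^m\Phi^{kl}_\rho\|f_{kl}\|_2^2=\langle A^mf^\rho,f_{kl}\rangle\le C_f\|\nabla^mf^\rho\|_p.$$
So $\|\nabla^mf^\rho\|_p$ is bounded below as $\rho\to0$, and $\rho^{m/2}\nabla^mf\notin L^p(\tau)$ if $1\le m\le2n/p$. This proves A(a), except for the assertion about $\widetilde\nabla$, which is proved in §6.

## 5. The Bergman kernel and projection

**Proof of B(a).** Write $z=|z|\zeta$ and $w=|w|\eta$. Then
$$K_s(z,w)=1+\sum_j\big(\Phi_{\rho(z)}\Phi_{\rho(w)}C_s^{-1}E_j\big)(\zeta,\eta).\tag{11}$$
By Lemmas 2 and 3, the $j$-th multiplier has size $h^{-s-1}(1+\rho(z)/h)^{-N}(1+\rho(w)/h)^{-N}$. Also
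$$d:=|1-\langle z,w\rangle|\le\rho(z)+\rho(w)+|1-\langle\zeta,\eta\rangle|.$$
Lemma 1 therefore gives
$$|\nabla_z^mK_s(z,w)|\lesssim1+\sum_jh^{-\lambda-m/2}(1+d/h)^{-N}\lesssim d^{-\lambda-m/2}.$$
On the diagonal, all terms $K_{kl}/C_{kl}(s)$ are nonnegative. Those with $l=0$ sum to the holomorphic kernel $\rho(z)^{-\lambda}$. ∎

The series (11) converges uniformly for $z$ in a compact set and $w\in\mathbb B$. So for $s'>-1$ and M-harmonic $v\in L^1(\mu_{s'})$, termwise integration shows that
$$\int K_s(\cdot,w)v(w)\,d\mu_{s'}(w)\quad\text{has coefficients}\quad\frac{C_{kl}(s')}{C_{kl}(s)}\,v_{kl}.\tag{12}$$

**Proof of A(d).** Take $m=2n+1$. With respect to $\tau$, the operator $g\mapsto\rho^{m/2}\nabla^mP_sg$ has a kernel bounded by
$$C\rho(z)^{m/2}\rho(w)^\lambda\,|1-\langle z,w\rangle|^{-\lambda-m/2}.$$
By [R, 1.4.10], $\int\rho(w)^q|1-\langle z,w\rangle|^{-n-1-q-c}dw\lesssim\rho(z)^{-c}$ for $q>-1$ and $c>0$. Since $m/2>n$ and $\lambda>n$, the kernel has bounded $\tau$-integrals in each variable. Hence $P_s:L^p(\tau)\to\mathcal B_p$ is bounded.

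Given $f\in\mathcal B_p$, put $s'=s+n+1$ and $v=f(0)+C_sC_{s'}^{-1}f$. By (F2), $[v]_{n/p-n-1,\,p}\lesssim\|f\|_{\mathcal B_p}$. Proposition 4 with $m=0$, applied to $v-f(0)$, gives
$$\|\rho^{n+1}v\|_{L^p(\tau)}\lesssim|f(0)|+\|f\|_{\mathcal B_p}.$$
Choose $c$ with $c\rho^{n+1}d\mu_s=d\mu_{s'}$. Since $L^p(\tau)\subset L^1(\mu_s)$, (12) applies and gives $P_s(c\rho^{n+1}v)=f$. ∎

**Proof of B(b).** If $\alpha+1<p(s+1)$, the operator $g\mapsto\int|1-\langle\cdot,w\rangle|^{-\lambda}g(w)\,d\mu_s(w)$ is bounded on $L^p(\mu_\alpha)$ [Z, Theorem 2.10]. By B(a), so is $P_s$. In this range $L^p(\mu_\alpha)\subset L^1(\mu_s)$, so $P_s$ fixes M-harmonic functions by (12).

Conversely, suppose $P_s$ is bounded. Since
$$\int P_sg\,d\mu_\alpha=P_sg(0)=\int g\,d\mu_s,$$
we must have $\rho^{s-\alpha}\in L^{p'}(\mu_\alpha)$. For $p>1$ this is the stated inequality. For $p=1$ it gives $s\ge\alpha$. If $s=\alpha$, duality would make $P_s$ bounded on $L^\infty$. This contradicts A(d), because $\mathcal B_\infty$ contains the unbounded function $\log(1-z_1)$. ∎

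## 6. Möbius invariance

**Lemma 5.** *Let $w\in\mathbb B$, $\delta=\rho(w)$ and $d(\zeta)=|1-\langle\zeta,w\rangle|$, so that $\delta/2\le d\le2$. For $g\in C^\infty(\mathbb S)$ and $m\ge1$,*
$$|\nabla^m(g\circ\phi_w)|\lesssim d^{-m/2}\sum_{i=1}^m(\delta/d)^{i/2}\,|\nabla^ig|\circ\phi_w .$$

*Proof.* By unitary invariance we may take $w=(r,0,\dots,0)$ with $r\ge0$. Then
$$\phi:=\phi_w=\frac{(r-\zeta_1,\,-\sqrt\delta\,\zeta_2,\dots,-\sqrt\delta\,\zeta_n)}{1-r\zeta_1}.$$
Give weight $0$ to $\zeta_1$, weight $\frac12$ to $\zeta_2,\dots,\zeta_n$, and weight $\pm1$ to $(1-r\zeta_1)^{\pm1}$. Give conjugates the same weights. A monomial of weight $\gamma$ is $O(d^\gamma)$.

Each field $X$ lowers weights by at most $\frac12$, because $X\zeta_1$ and $X\bar\zeta_1$ are zero or have weight $\frac12$. Also $X\phi_1=-\delta(X\zeta_1)(1-r\zeta_1)^{-2}$. It follows that $|\nabla^q\phi|\lesssim(\delta/d)^{1/2}d^{-q/2}$ for $q\ge1$.

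Let $L$ be one of the fields $L_{ij}$. Applying it to $|\phi|^2=1$ gives $\langle L\phi,\phi\rangle=0$. Hence
$$L(g\circ\phi)=\sum_{i\ne j}\phi_i\,(L\phi_j)\,(L_{ij}g)\circ\phi,$$
and the conjugate formula holds for $\bar L$. The coefficients $c=\phi_iL\phi_j$ satisfy $|\nabla^qc|\lesssim\delta^{1/2}d^{-1-q/2}$.

After $m$ iterations, each term contains an $i$-th derivative of $g$ and $i$ coefficients, which carry $m-i$ derivatives in total. This gives the estimate. ∎

### The range $p>2n$

The derivative $\phi_w'(0)$ acts on $w^\perp$ as $-\rho(w)^{1/2}$, and the coefficient vector of $L_{ij}$ at $w$ lies in $w^\perp$. Hence $\rho^{1/2}|\nabla f|\lesssim|\widetilde\nabla f|$. Taking $m=1$, we get $\|f\|_{\mathcal B_p}\lesssim\|\widetilde\nabla f\|_{L^p(\tau)}$.

For the converse, let $F_j$ be the M-harmonic extension of $f_j$. The gradient of an M-harmonic function at $0$ is determined by its $(1,0)$ and $(0,1)$ coefficients. These can be computed on the sphere of radius $\frac12$. They can also be computed on $\mathbb S$, using $4a\langle g,Y\rangle=\langle\nabla g,\nabla Y\rangle$ for $Y\in\mathcal H^{kl}$. With Lemma 5, the two computations give
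$$|\widetilde\nabla F_j(w)|\lesssim\int|F_j(\phi_w(\zeta/2))|\,d\sigma,\qquad|\widetilde\nabla F_j(w)|\lesssim\delta^{1/2}\int d^{-1}\,|\nabla f_j|\circ\phi_w\,d\sigma .$$
Replace $w$ by $Uw$, use $\phi_{Uw}=U\phi_wU^{-1}$, and take $L^p$ norms over $U\in U(n)$. We have $\rho(\phi_w(\zeta/2))\asymp\delta$, and $\int d^{-1}d\sigma\lesssim1$ by (7). Minkowski's inequality and Lemmas 1 and 2 give
$$\|(\widetilde\nabla F_j)^\delta\|_p\lesssim\min\big(h/\delta,\ (\delta/h)^{1/2}\big)\|f_j\|_p.$$
Multiply by $\delta^{-n/p}$ and sum over $j$. Since $n/p<\frac12$, (9) and (10) give $\|\widetilde\nabla f\|_{L^p(\tau)}\lesssim\|f\|_{\mathcal B_p}$.

This completes A(a). It also proves A(b) for $2n<p\le\infty$, since $|\widetilde\nabla(f\circ\phi)|=|\widetilde\nabla f|\circ\phi$ and $\tau$ is invariant.

### The case $p=1$

We follow the idea behind the minimal invariant space of [AFP], and write $f$ as a superposition of Möbius translates of uniformly smooth functions. For $g\in C(\mathbb S)$ put $[g]=\sum_i2^{in}\|E_ig\|_1$.

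*Step 1. If $\|\nabla^q\beta\|_\infty\le1$ for $1\le q\le2n+2$, then $[\beta\circ\phi]\lesssim1$ for all $\phi\in\operatorname{Aut}(\mathbb B)$.*

Every automorphism has the form $U\phi_w$, so we may assume $\phi=\phi_w$. Put $g=\beta\circ\phi_w$ and $v=Ag$. By Lemma 5,
$$|\nabla^qv|\lesssim\delta^{1/2}d^{-(3+q)/2}\qquad(0\le q\le2n).$$
Fix $\omega_0\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on the unit disc. For $\varepsilon=2^{-i}$, put $\omega(\zeta)=\omega_0((1-\langle\zeta,w\rangle)/\varepsilon)$. The weight count in Lemma 5 gives $|\nabla^q\omega|\lesssim d^{-q/2}$.

Write
$$E_ig=A^{-1}E_i(\omega v)+A^{-n-1}E_iA^n\big((1-\omega)v\big).$$
By Lemma 1,
$$\varepsilon^{-n}\|E_ig\|_1\lesssim\varepsilon^{1-n}\delta^{1/2}\int_{d<2\varepsilon}d^{-3/2}\,d\sigma+\varepsilon\,\delta^{1/2}\int_{d\ge\varepsilon}d^{-n-3/2}\,d\sigma .$$
By (7) and $n\ge2$, the right side is $\lesssim(\delta/\varepsilon)^{1/2}$. If $\varepsilon\le\delta/4$, the first integral vanishes and the second is $\lesssim\delta^{-3/2}$, because $d\ge\delta/2$. In that case the right side is $\lesssim\varepsilon/\delta$. Summing over dyadic $\varepsilon$ proves Step 1.

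*Step 2. The functions $b_{j,\eta}=h^n\tilde E_j(\cdot,\eta)$ satisfy $[b_{j,\eta}\circ\phi]\lesssim1$, uniformly in $j$, $\eta$ and $\phi$.*

Take $w=\sqrt{1-h}\,\eta$, so that $\delta=h$ and $d(\zeta)\le h+|1-\langle\zeta,\eta\rangle|$. Lemma 1 gives $|\nabla^ib_{j,\eta}|\lesssim h^{-i/2}(h/d)^N$. We also have $d\circ\phi_w=h/d$ [R, 2.2.2]. Put $\beta=b_{j,\eta}\circ\phi_w$. Lemma 5 with $N=q$ gives
$$|\nabla^q\beta|\lesssim\sum_{i=1}^qd^{\,q-(q+i)/2}\lesssim1.$$
Now apply Step 1 to $b_{j,\eta}\circ\phi=\beta\circ(\phi_w\circ\phi)$.

*Step 3.* Let $f\in\mathcal B_1$. By Lemma 1, $\|f_j\|_\infty\lesssim2^{jn}\|f_j\|_1$. So $f$ extends continuously to $\overline{\mathbb B}$, with boundary values
$$f(0)+\sum_jf_j=f(0)+\sum_j2^{jn}\int f_j(\eta)\,b_{j,\eta}\,d\sigma(\eta).$$
Compose with $\phi$. Minkowski's inequality, Step 2 and (10) give
$$\|f\circ\phi\|_{\mathcal B_1}\lesssim\sum_j2^{jn}\|f_j\|_1\lesssim\|f\|_{\mathcal B_1}.$$

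### All $p$

Fix $m=2n+1$. By A(d) and the cases already proved, the linear operator
$$g\mapsto\rho^{m/2}\nabla^m\big((P_0g)\circ\phi\big)$$
is bounded on $L^1(\tau)$ and on $L^\infty(\tau)$, uniformly in $\phi$. By the Riesz–Thorin theorem the same holds on $L^p(\tau)$. By A(d), every $f\in\mathcal B_p$ can be written as $f(0)+P_0g$ with $\|g\|_{L^p(\tau)}\lesssim\|f\|_{\mathcal B_p}$. This proves A(b). ∎

## 7. Duality: proof of A(c)

Pairing the factor $k+i$ with the factor $l+n-1-i$ gives
$$(k)_n(l)_n=\prod_{i=0}^{n-1}\big(a+(n-1-2i)t+i(n-1-i)\big).$$
Thus $\mathcal G\in\Sigma^n$. It vanishes when $kl=0$ and is comparable to $a^n$ otherwise. By §2, $\mathcal G^{-1}\in\Sigma^{-n}$ and $Q=\mathcal G\mathcal G^{-1}\in\Sigma^0$. So $Q$ is bounded on $\mathcal B_p$ by (F2).

Define
$$\langle f,g\rangle_{\circ\circ}=\sum_{|i-j|\le1}\langle\mathcal Gf_i,g_j\rangle .$$
By Lemma 1, each term is $\lesssim2^{in}\|f_i\|_p\|g_j\|_{p'}$. By (10) and Hölder's inequality, the pairing is bounded on $\mathcal B_p\times\mathcal B_{p'}$. It agrees with the original pairing on $\mathcal B_2\times\mathcal B_2$, and whenever one argument has finitely many nonzero coefficients.

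For invariance, we may assume $p<\infty$ by symmetry. If $g^{(J)}\to g$ locally uniformly and boundedly in $\mathcal B_{p'}$, then $\langle f,g^{(J)}\rangle_{\circ\circ}\to\langle f,g\rangle_{\circ\circ}$ for each $f\in\mathcal B_p$. This is clear for finite sums $f$, and follows in general by (F3).

By [EY2], invariance holds for the truncations $f^{(I)},g^{(J)}$ of (F3). Let $J\to\infty$ and then $I\to\infty$, using A(b) to control the compositions. This proves invariance.

Finally, let $\Lambda$ be a bounded functional on $Q\mathcal B_p$, with $p<\infty$. By (10) and the Hahn–Banach theorem,
$$\Lambda f=\sum_j\langle f_j,v_j\rangle,\qquad\big\|(2^{-jn/p}\|v_j\|_{p'})\big\|_{\ell^{p'}}\lesssim\|\Lambda\|.$$
Put $g^\rho=\sum_j\Phi_\rho\mathcal G^{-1}E_jv_j$. By (F1) and (F2), $g\in Q\mathcal B_{p'}$ and $\|g\|_{\mathcal B_{p'}}\lesssim\|\Lambda\|$. The identity $\Lambda f=\langle f,g\rangle_{\circ\circ}$ holds for finite sums, hence on all of $Q\mathcal B_p$. It determines each $g_{kl}$ with $kl>0$, so $g$ is unique. ∎

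## 8. Proof of Theorem C

**(a)** If $f\in\mathcal B_2$, then $\sum a^n\|f_{kl}\|_2^2<\infty$. By (3), the last assertion of Lemma 3 and dominated convergence, $\lambda^2\|f\|_{(s)}^2\to\|f\|_{\circ\circ}^2$. This applies to $Qf$ whenever $\|f\|_{\circ\circ}<\infty$. If $\|f\|_{\circ\circ}=\infty$, use Fatou's lemma.

**(b)** We first show that $\mathcal K$ is M-harmonic in $z$. With $y=|z|^2$, direct differentiation gives
$$\Delta_z\big(g(y)u^k\big)=y^{1-n-k}(1-y)^{n+1}\big(y^{n+k}(1-y)^{1-n}g'\big)'\,u^k.\tag{13}$$
Taking $k=0$, we get $\Delta\log\rho=-n$ and $\Delta\psi(\rho^{-1}-1)=-n\log\rho$. Since $\Delta$ commutes with $\phi_w$ and $\rho(\phi_w(z))=\rho(z)\rho(w)/|1-u|^2$, it follows that
$$\Delta_z\,\psi\Big(\frac{|1-u|^2}{\rho(z)\rho(w)}-1\Big)=n\log\frac{|1-u|^2}{\rho(z)\rho(w)}.$$
Next,
$$\partial_ye(y,u)=n(1-y)^{n-1}\int_0^1\frac{x^{n-1}\log(1-xu)}{(1-xy)^{n+1}}\,dx.$$
Expanding in powers of $u$ and applying (13) gives $\Delta_ze(|z|^2,u)=n\log(1-u)$. The terms $\psi(-u)$ and $e(|w|^2,u)$ are holomorphic in $z$. Adding the contributions, we find $\Delta_z\mathcal K=0$.

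The kernel $\mathcal K$ is symmetric and $U(n)$-invariant. By (1) and Schur's lemma, $\mathcal K=\sum c_{kl}K_{kl}$, with locally uniform convergence of all derivatives. To find $c_{kl}$, we compare the Taylor coefficients of $(z_1\bar w_1)^k(\bar z_2w_2)^l$ on the two sides. Terms divisible by $|z|^2$ or $|w|^2$ do not contribute.

In the series, only $K_{kl}$ contributes. Since $\|\zeta_1^k\bar\zeta_2^l\|_2^2=k!\,l!/(n)_{k+l}$, the coefficient is
$$c_{kl}\,\frac{(n)_k^2\,(n)_l^2}{(n)_{k+l}\,k!\,l!}.\tag{14}$$

In the closed formula, it is the coefficient of $u^k\bar u^l$ in
$$\psi(u\bar u-u-\bar u)-\psi(-u)-\psi(-\bar u).$$
This vanishes if $kl=0$. For $kl>0$, note that $F={}_2F_1(\varepsilon,n-\varepsilon;n;-v)$ solves
$$v^{1-n}\big(v^n(1+v)F'\big)'=(\varepsilon^2-n\varepsilon)F,\qquad F(0)=1.$$
Its $\varepsilon^2$ coefficient is therefore $\psi(v)+\frac1n\log(1+v)$. Appell's reduction formula [DLMF, 16.16.5] gives
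$${}_2F_1(\varepsilon,n-\varepsilon;n;u+\bar u-u\bar u)=\sum_{k,l}\frac{(\varepsilon)_k(n-\varepsilon)_k(\varepsilon)_l(n-\varepsilon)_l}{(n)_{k+l}\,k!\,l!}\,u^k\bar u^l.$$
Compare $\varepsilon^2$ coefficients, noting that $\log((1-u)(1-\bar u))$ has no mixed terms. The required coefficient is
$$\frac{(n)_k(n)_l}{kl\,(n)_{k+l}}.$$
Equating this with (14) gives
$$c_{kl}=\frac{\Gamma(k)\Gamma(l)}{(n)_k(n)_l}=\frac1{\mathcal G_{kl}}.$$
Thus $\mathcal K=\sum_{k,l\ge1}K_{kl}/\mathcal G_{kl}$, which is the reproducing kernel of $Q\mathcal M_{\circ\circ}$. ∎

## References

* [ABC] P. Ahern, J. Bruna, C. Cascante, *$H^p$-theory for generalized M-harmonic functions in the unit ball*, Indiana Univ. Math. J. 45 (1996).
* [ACD] F. Astengo, M. Cowling, B. Di Blasio, *The Cayley transform and uniformly bounded representations*, J. Funct. Anal. 213 (2004).
* [AFP] J. Arazy, S. Fisher, J. Peetre, *Möbius invariant function spaces*, J. Reine Angew. Math. 363 (1985).
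* [BE1] P. Blaschke, M. Engliš, *M-harmonic Szegö kernel on the ball*, users.math.cas.cz/~englis/104.pdf.
* [BE2] P. Blaschke, M. Engliš, *Besov–Bergman spaces of M-harmonic functions*.
* [BEY] P. Blaschke, M. Engliš, E.-H. Youssfi, *A Moebius invariant space of H-harmonic functions on the ball*, arXiv:2404.07384.
* [BS] K. Boucher, J. Špakula, *Sobolev spaces and uniform boundary representations*, arXiv:2306.09999.
* [DLMF] *NIST Digital Library of Mathematical Functions*.
* [EY1] M. Engliš, E.-H. Youssfi, *M-harmonic reproducing kernels on the ball*, arXiv:2208.07358.
* [EY2] M. Engliš, E.-H. Youssfi, *The M-harmonic Dirichlet space on the ball*, arXiv:2403.09003.
* [HY] K. T. Hahn, E. H. Youssfi, *M-harmonic Besov p-spaces and Hankel operators in the Bergman space on the ball in $\mathbb C^n$*, Manuscripta Math. 71 (1991).
* [M] R. Melrose, *Propagation for the wave group of a positive subelliptic second-order differential operator*, in Hyperbolic Equations and Related Topics, Academic Press, 1986.
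* [N] S. Nishikawa, *Sp(n,1) admits a proper 1-cocycle for a uniformly bounded representation*, arXiv:2003.03769.
* [R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
* [U1] A. E. Üreyen, *H-harmonic Bergman projection on the hyperbolic ball*, arXiv:2207.13140.
* [U2] A. E. Üreyen, *H-harmonic Bergman–Besov spaces on the real hyperbolic ball*, arXiv:2604.26728.
* [Z] K. Zhu, *Spaces of Holomorphic Functions in the Unit Ball*, Springer, 2005.
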